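\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\kb}{\overline{k}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pl}{\mathbb{P}^1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\g}{\Gamma}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dyn}{dyn}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\id}{id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Counting rational maps and their symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

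\begin{document}
\maketitle

\begin{abstract}
For every prime $p$ and every $d\ge2$ we determine the finite subgroups of $\PGL_2(\overline{\F}_p)$ that are the automorphism group of a rational map of degree $d$. We also give an exact formula for the number $\dyn(d)$ of conjugacy classes of rational maps of degree $d$ over an arbitrary finite field. As a further consequence we find all pairs $(p,d)$ for which the maps with a non-trivial automorphism form a Zariski closed set.
\end{abstract}

\section*{Introduction}
This paper determines which groups occur as the automorphism group of a dynamical system of degree $d$ on $\pl$ in characteristic $p$ (Theorem \ref{exact}), and how many such systems there are over a finite field $k=\F_q$ (Theorem \ref{formula}). Here a dynamical system is a rational map $f$ of degree $d\ge2$, taken up to conjugation by $\PGL_2$, and its automorphisms are the M\"obius transformations that commute with it. The two questions are linked by Burnside's lemma. The number $\dyn(d)$ of systems over $k$ is $q^{2d-2}$ plus a contribution from the maps with automorphisms.

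In characteristic zero, the maps commuting with a finite group $\g$ were described by Doyle and McMullen \cite{dm} through invariant theory. Their degrees and the dimensions of their loci were found by Miasnikov, Stout and Williams \cite{msw}. In characteristic $p$ there are many more finite groups, and these methods fail when $p$ divides $|\g|$. Faber, Manes and Viray \cite{fmv} found the congruences that a single automorphism imposes on $d$. Cai, Hutz, Mayer and Weinreich \cite{chmw} proved that every finite $\g$ is the automorphism group of a map of some degree. They found the least such degree for several families of groups, and they gave the complete answer for $d=2$. The classification in higher degrees remained open. As for the enumeration, Hou \cite{hou} counted rational functions under the coarser equivalence $f\sim\ga\circ f\circ\ga'$, and Ostafe and Sha \cite{os} bounded the number of functional graphs of several families of maps. We know of no formula for $\dyn(d)$ with $d\ge3$.

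We attach to $f$ the differential
$$
\om_f=\frac{\dd z}{z-f(z)},
$$
whose poles are the fixed points of $f$. The maps commuting with $\g$ then correspond to the rational differentials on the line $\pl/\g$, and the degree of $f$ can be read from the ramification of $\pl\to\pl/\g$, even when it is wild. The residues of $\om_f$ are the classical fixed point indices \cite[\S12]{mil}. The link between equivariant maps and invariant differentials appears in \cite{dm} and, for modular groups, in \cite{es}.

Section 2 classifies the maps that commute with $\g$ (Theorem \ref{types}), and section 3 decides when one of them has no further automorphisms. In section 4 we count orbits. There we sort the elements of $\PGL_2(k)$ by type and order and count on the quotient lines, as is done in \cite{lmnx} for finite subsets of $\pl$ and in \cite{nart} for hyperelliptic curves. Section 5 decides when the automorphism locus is closed (Theorem \ref{closed}). It was shown in \cite{chmw} that it is not closed for $p=d=2$.\bigskip

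\noindent{\bf Notations. }Throughout, $k=\F_q$ is a finite field of characteristic $p$, possibly $p=2$, and $\kb$ is an algebraic closure. Points, maps and groups are taken over $\kb$ unless $k$ is mentioned. For $n$ prime to $p$, $\mu_n\subset\kb^*$ is the group of $n$-th roots of unity. Euler's function is $\varphi$. The symbol $[x]_P$ stands for $x$ if the condition $P$ holds, and for $0$ otherwise.

\section{Generalities on rational maps}
A {\it map} is a morphism $f\colon\pl\to\pl$, that is, an element of $\kb(z)\cup\{\infty\}$. A point of $\pl$ is also regarded as a constant map, of degree $0$. The maps of degree $d$ form a variety $\Rat_d$. For $d\ge2$ the group
$$
\Aut(f):=\{\ga\in\PGL_2(\kb)\mid \ga f\ga^{-1}=f\}
$$
is finite \cite{fmv}.

For $f\ne\id$ put $\om_f=\dd z/(z-f(z))$, with $\om_\infty=0$. Then $f\mapsto\om_f$ is a bijection from the maps $f\ne\id$ onto the rational differentials on $\pl$. For $x\ne\infty$, the order of the pole of $\om_f$ at $x$ is the multiplicity $\mult_x(f)\ge0$ of $x$ as a fixed point. Recall that
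\begin{equation}\label{sum}
\sum_{x\in\pl}\mult_x(f)=\deg f+1.
\end{equation}
A change of coordinate alters $\om_f$ by a term that does not depend on $f$.

\begin{lemma}\label{cocycle}
If $\ga(z)=(az+b)/(a'z+b')$ and $f\ne\id$, then
$$
\ga^*\om_{\ga f\ga^{-1}}=\om_f-\frac{a'\,\dd z}{a'z+b'}.
$$
\end{lemma}

\begin{proof}
The left side is $\dd\ga/(\ga(z)-\ga(f))=(a'f+b')\,\dd z/\big((a'z+b')(z-f)\big)$, which equals the right side. The cases $f=\infty$ and $\ga(f)=\infty$ are immediate.
\end{proof}

Thus a difference $\om_f-\om_g$ does not depend on the coordinate. If $\sum\la_i=1$, neither does the map $g$ defined by $\om_g=\sum\la_i\om_{f_i}$. The {\it index} $\ind_x(f)$ is the residue of $\om_f$ at $x$, computed in any coordinate that is finite at $x$. The residue theorem, applied to $\om_f-\om_x$ for a point $x$, shows that the indices of $f$ add up to $1$.

\begin{lemma}\label{simple}
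Let $S\subset\pl$ be finite and let $\la_x\in\kb^*$, $x\in S$, have sum $1$. There is a unique map $f$ whose fixed points are the points of $S$, all simple, with indices $\la_x$. It is given by $\om_f=\sum\la_x\om_x$. A M\"obius transformation commutes with $f$ if and only if it preserves $S$ and the function $x\mapsto\la_x$.
\end{lemma}

\begin{proof}
The formula gives the required multiplicity and index at any point, as one sees in a coordinate finite at that point. If $g$ is another such map, then $\om_f-\om_g$ has no poles, so it vanishes. The last assertion follows from uniqueness.
\end{proof}

Let $\Lambda$ be a finite additive subgroup of $\kb$, stable under $\mu_n$. Put
$$
B(\Lambda,n):=\{z\mapsto\zeta z+\la\mid\zeta\in\mu_n,\ \la\in\Lambda\}.
$$
Every finite subgroup of $\PGL_2(\kb)$ with a fixed point is conjugate to one of these. In particular $B(0,n)$ is the cyclic group $C_n$. For $\Lambda\ne0$ the set $\{\alpha\in\kb\mid\alpha\Lambda\subseteq\Lambda\}$ is a finite field, and we write $n_\Lambda$ for the order of its multiplicative group.

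Let $\g\subset\PGL_2(\kb)$ have finite order $N$. An orbit of $\g$ in $\pl$ is {\it free} if it has $N$ points, and {\it short} otherwise. It is {\it wild} if $p$ divides the order of its stabilizers, and {\it tame} otherwise. The group is {\it wild} if $p\mid N$, and {\it tame} otherwise. We use Dickson's classification in the following form; see \cite[Thm.~1]{vm} and \cite{faber}.

\begin{theorem}\label{dickson}
Every finite subgroup $\g$ of $\PGL_2(\kb)$ is conjugate to a group in Table 1, and its short orbits have the sizes given there. A wild group has exactly one wild orbit, of size $w\equiv1\pmod p$. Apart from the groups $B(\Lambda,n)$, there are finitely many conjugacy classes of each order.
\end{theorem}

For a wild group whose Sylow $p$-subgroups have order $Q$, we define
$$
w^*:=N-(Q-1)w.
$$
For a tame group we put $w=w^*=0$.

\begin{table}[ht]
\caption{\small Finite subgroups of $\PGL_2(\kb)$ and sizes of their short orbits. Here $Q>1$ is a power of $p$.}
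\centering\small\renewcommand\arraystretch{1.2}
\begin{tabular}{|l|l|c|c|c|c|}\hline
$\g$&conditions&$N$&tame short orbits&$w$&$w^*$\\\hline
$1$&&$1$&none&$0$&$0$\\
$C_n$&$n\ge2,\ p\nmid n$&$n$&$1,\,1$&$0$&$0$\\
$D_n$&$n\ge2,\ p\nmid 2n$&$2n$&$2,\,n,\,n$&$0$&$0$\\
$A_4$&$p\ge5$&$12$&$4,\,4,\,6$&$0$&$0$\\
$S_4$&$p\ge5$&$24$&$6,\,8,\,12$&$0$&$0$\\
$A_5$&$p\ge7$&$60$&$12,\,20,\,30$&$0$&$0$\\\hline
$B(\Lambda,1)$&$|\Lambda|=Q$&$Q$&none&$1$&$1$\\
$B(\Lambda,n)$&$|\Lambda|=Q,\ n\ge2$&$nQ$&$Q$&$1$&$(n-1)Q+1$\\
$D_n$&$p=2$, $n\ge3$ odd&$2n$&$2$&$n$&$n$\\
$A_5$&$p=3$&$60$&$12$&$10$&$40$\\
$\PSL_2(\F_Q)$&$Q$ odd&$(Q^3-Q)/2$&$Q^2-Q$&$Q+1$&$N-Q^2+1$\\
$\PGL_2(\F_Q)$&$Q\ge3$&$Q^3-Q$&$Q^2-Q$&$Q+1$&$N-Q^2+1$\\\hline
\end{tabular}
\end{table}

\section{Classification of equivariant maps}
Fix a finite group $\g$ of order $N$. A map is {\it equivariant} if it commutes with every element of $\g$. Let $\pi\colon\pl\to Y=\pl/\g$ be the quotient map. Choose a coordinate $u$ on the line $Y$, so that $\pi$ becomes a rational function of $z$. If $\g$ is wild, we require that $\pi^{-1}(\infty)$ be the wild orbit.

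In all cases the orbit $O_\infty=\pi^{-1}(\infty)$ has size prime to $p$. By Lemma \ref{simple}, the formula
$$
\om_{f_0}=\frac1{|O_\infty|}\sum_{x\in O_\infty}\om_x
$$
defines an equivariant map $f_0$.

\begin{proposition}\label{bij}
The relation $\om_f=\om_{f_0}+\pi^*\eta$ is a bijection between the equivariant maps $f\ne\id$ and the rational differentials $\eta$ on $Y$. If $\g\subset\PGL_2(k)$, one can take $\pi\in k(z)$, and then $f$ is defined over $k$ if and only if $\eta$ is.
\end{proposition}

\begin{proof}
For $\ga\in\g$, Lemma \ref{cocycle} gives $\ga^*(\om_{\ga f\ga^{-1}}-\om_{f_0})=\om_f-\om_{f_0}$. Hence $f$ is equivariant if and only if $\om_f-\om_{f_0}$ is invariant. Since $\dd\pi\ne0$, the invariant differentials are the $h(\pi)\,\dd\pi$ with $h\in\kb(u)$.

If $\g\subset\PGL_2(k)$, the field $k(z)^\g$ is rational by L\"uroth's theorem. The wild orbit, if there is one, is unique, so its image in $Y$ is rational. Thus $\pi$ can be chosen in $k(z)$, and $f_0$ is then defined over $k$.
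\end{proof}

If $\g$ is tame, we write $N\eta=\om_\psi=\dd u/(u-\psi(u))$. The equivariant maps $f\ne\id$ then correspond to the maps $\psi\ne\id$ of the line $Y$. For $y\in Y$ we define an integer $i_y\ge0$ by
$$
i_y:=\begin{cases}\mult_y(\psi),&\mbox{if $\g$ is tame},\\
\mbox{the order of the pole of $\eta$ at $y$},&\mbox{if $\g$ is wild}.\end{cases}
$$

\begin{proposition}\label{local}
Let $x\in\pl$ have a stabilizer of order $e$, let $Q$ be the largest power of $p$ dividing $e$, and let $i=i_{\pi(x)}$. Then
$$
\mult_x(f)=\begin{cases}
0,&\mbox{if }Q=1,\ i=0,\\
e(i-1)+1,&\mbox{if }Q=1,\ i\ge1,\\
1,&\mbox{if }Q>1,\ i\le1,\\
e(i-1)-Q+2,&\mbox{if }Q>1,\ i\ge2.
\end{cases}
$$
\end{proposition}

\begin{proof}
In a suitable coordinate, $x=\infty$ and the stabilizer is $B(\Lambda,n)$, with $|\Lambda|=Q$ and $e=nQ$. Put $L=\prod_{\la\in\Lambda}(z-\la)$. The function $L^{-n}$ is a local parameter at the image of $x$ in $\pl/B(\Lambda,n)$, and the map from this quotient to $Y$ is unramified there. Since $L'$ is a non-zero constant, $\dd(L^{-n})=-nL^{-n-1}L'\,\dd z$ has order $e+Q-2$ at $x$. Therefore every non-zero differential $\xi$ on $Y$ satisfies
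\begin{equation}\label{pull}
\ord_x\pi^*\xi=e\ord_{\pi(x)}\xi+e+Q-2.
\end{equation}

Now use a coordinate $z$ that is finite at $x$. If $x\notin O_\infty$, then $Q=1$, $\om_{f_0}$ is regular at $x$, and $\eta$ has a pole of order $i$ at $\pi(x)$. The result follows from (\ref{pull}).

Let $x\in O_\infty$ with $\g$ tame. By Lemma \ref{cocycle}, the differential attached to $\psi$ in the coordinate $1/u$ is $\xi=\om_\psi-\dd u/u$. It has a pole of order $i$ at $\pi(x)$, and
$$
\om_f=\Big(\om_{f_0}+\frac1N\,\frac{\dd\pi}{\pi}\Big)+\frac1N\,\pi^*\xi.
$$
The two terms in parentheses have simple poles at $x$ with residues $e/N$ and $-e/N$. Their sum is regular, and (\ref{pull}) applies again.

Finally, let $x\in O_\infty$ with $\g$ wild. Then $\om_{f_0}$ has a simple pole at $x$. By (\ref{pull}), $\pi^*\eta$ is regular at $x$ if $i\le1$, and has a pole of order $e(i-1)-Q+2\ge2$ if $i\ge2$.
\end{proof}

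We now attach discrete data to an equivariant map $f\ne\id$. Let $T$ be the set of tame short orbits that consist of fixed points of $f$; we also view $T$ as a subset of $Y$. Put $\eps=1$ if $\g$ is wild and the points of the wild orbit are multiple fixed points, and $\eps=0$ otherwise. Define $j\ge0$ by
$$
j+|T|=\begin{cases}\sum_yi_y=\deg\psi+1,&\mbox{if $\g$ is tame},\\
\sum_{y\ne\infty}i_y+\max(0,i_\infty-2),&\mbox{if $\g$ is wild}.\end{cases}
$$
We call $(j,T,\eps)$ the {\it type} of $f$.

\begin{theorem}\label{types}
Let $d\ge2$ and $j\ge0$. Let $T$ be a set of tame short orbits, and let $\eps\in\{0,1\}$, with $\eps=0$ if $\g$ is tame. There are equivariant maps of degree $d$ and type $(j,T,\eps)$ if and only if
\begin{equation}\label{deg}
d+1=jN+\sum_{O\in T}|O|+w+\eps w^*.
\end{equation}
They form an irreducible constructible subset of $\Rat_d$. Its dimension is $2j+|T|-1$ if $\g$ is tame, and $2j+|T|+\eps$ if $\g$ is wild.
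\end{theorem}

\begin{proof}
We evaluate (\ref{sum}) by Proposition \ref{local}. A free orbit contributes $Ni$, and an orbit $O\in T$ contributes $N(i-1)+|O|$. The wild orbit contributes $w$ if $\eps=0$, and $N(i-2)+w+w^*$ if $\eps=1$. This gives (\ref{deg}).

Conversely, assume (\ref{deg}) and put $s=j+|T|$. Let $S\subset Y$ consist of $T$ and $j$ points that are not branch points of $\pi$.

Let $\g$ be tame. The maps of the given type correspond to the $\psi\ne\id$ of degree $s-1$ that fix the points of $T$ and no other branch point. Lemma \ref{simple}, applied to $S$, shows that there are some. Write $\psi=(F:G)$ with binary forms in $U,V$. The linear map $(F,G)\mapsto UG-VF$ is onto the forms of degree $s$, so fixing $T$ imposes $|T|$ independent linear conditions. The other conditions are open. We obtain an open subset of a projective space of dimension $2s-1-|T|$.

Let $\g$ be wild, and write $\eta=(A/B)\,\dd u$ with coprime polynomials. The degree conditions are
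\begin{equation}\label{AB}
\deg A<\deg B=s\quad\mbox{if }\eps=0,\qquad\deg B\le\deg A=s\quad\mbox{if }\eps=1.
\end{equation}
Moreover, $B$ must vanish at $T$ and at no other finite branch point. An example is $\eta=\big(\eps+\sum_{y\in S}1/(u-y)\big)\dd u$. We obtain an open subset of a projective space of dimension $2s+\eps-|T|$.

In both cases $f=F_1/G_1$, where the coefficients of $F_1,G_1$ are polynomials in the parameters. The reduced form of $f$ spans the kernel of $(F_2,G_2)\mapsto F_1G_2-F_2G_1$ on pairs of forms of degree $d$. This kernel always has dimension one. Hence the parametrization is an injective morphism to $\Rat_d$.
\end{proof}

\section{Computation of the full automorphism group}
Theorem \ref{types} tells us when $\g\subseteq\Aut(f)$ for some $f$ of degree $d$. We now decide when equality is possible. Groups are named, up to conjugacy, by their rows in Table 1.

\begin{theorem}\label{exact}
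Let $\g$ be a finite subgroup of $\PGL_2(\kb)$ and let $d\ge2$. There is a map $f$ of degree $d$ with $\Aut(f)=\g$ if and only if {\rm(\ref{deg})} has a solution $(j,T,\eps)$ and $(\g,d)$ is none of the following pairs:
\begin{enumerate}
\item $\g=C_n$ and $d=n-1$;
\item $\g=B(\Lambda,n)$ with $\Lambda\ne0$ and $1\le n<n_\Lambda$, and $d=|\Lambda|$;
\item $\g=A_4$ with $p\ge5$, and $d=5$;
\item $\g=\PSL_2(\F_Q)$ with $Q$ odd, and $d=Q$ or $d=Q^2$;
\item $d\ge3$ is a power of $p$, and either $\g=D_{d+1}$, or $\g=S_4$ with $d\in\{5,7,11\}$, or $\g=A_5$ with $d\in\{9,11,19,29\}$.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas. The first replaces the map by a configuration of orbits. Given a solution of (\ref{deg}), choose any $j$ distinct free orbits. These orbits, those in $T$, and the wild orbit if there is one, will be called {\it marked}.

\begin{lemma}\label{mark}
There is an equivariant map $f$ of type $(j,T,\eps)$ such that $\Aut(f)$ preserves each marked orbit. If $\eps=1$, we may also require $i_\infty=2$.
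\end{lemma}

\begin{proof}
For an orbit $O$ write $\om_O=\sum_{x\in O}\om_x$. The sums below run over the tame marked orbits.

If $\g$ is tame, put $\om_f=\sum\la_O\om_O$, where the $\la_O$ are distinct, non-zero, and satisfy $\sum|O|\la_O=1$. Such a choice exists because this affine hyperplane is not contained in any linear hyperplane and $\kb$ is infinite.

If $\g$ is wild, every tame orbit has size divisible by $p$. Put
$$
\om_f=\om_{f_0}+\sum\la_O\om_O+\eps\,\dd\pi,
$$
with distinct $\la_O\ne0,1$.

In both cases $f$ is equivariant and its fixed points form the marked orbits. The points of a tame marked orbit $O$ are simple, of index $\la_O$. The wild points are simple of index $1$ if $\eps=0$. If $\eps=1$ they have multiplicity $e-Q+2\ge2$, by (\ref{pull}). By Proposition \ref{local}, $f$ has the required type. Automorphisms preserve multiplicities and indices, so they preserve each marked orbit.
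\end{proof}

Note that if $H\supsetneq\g$ is a finite group preserving an orbit of $\g$, then this orbit is a short orbit of $H$.

\begin{lemma}\label{free}
Suppose that $\g$ is neither cyclic nor a $p$-group. For all but finitely many free orbits $O$, the stabilizer of $O$ in $\PGL_2(\kb)$ is $\g$.
\end{lemma}

\begin{proof}
Let $H\ne\g$ be the stabilizer of $O$. Since $|O|=N\ge3$, we have $|H|\le N^3$. The short orbit $O$ of $H$ has a size that is not a power of $p$, so $H$ is not conjugate to any $B(\Lambda,n)$. Thus $H$ lies in one of finitely many conjugacy classes.

The normalizer of $\g$ preserves the union of the short orbits of $\g$. This finite set has at least three points, so the normalizer is finite. Hence $\g$ lies in only finitely many conjugates of a given finite group. There are therefore finitely many possible groups $H$, each with finitely many short orbits.
\end{proof}

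\begin{lemma}\label{short}
Let $\g\subsetneq H$ be finite groups, and suppose that $\g$ fixes no point.
\begin{enumerate}
\item If $H$ preserves two short orbits of $\g$, then $\g=\PSL_2(\F_Q)$ with $Q$ odd.
\item Suppose that $H$ preserves a short orbit $O$ of $\g$, with $|O|\ge3$ prime to $p$. Then either $p\ge5$, $\g=A_4$ and $|O|=6$, or $|O|=Q+1$ and $H$ is $\PSL_2(\F_Q)$ or $\PGL_2(\F_Q)$, with $Q\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a given $p$, consider the groups of Table 1 without a fixed point. Two different ones share a pair of short orbit sizes only if they are $D_4$ and $A_4$, or $\PSL_2(\F_Q)$ and $\PGL_2(\F_Q)$. Neither of $D_4$, $A_4$ contains the other. This proves item 1.

In item 2 we have $|O|\le|\g|/2\le|H|/4$. We go through the rows of Table 1 for $H$. If $H$ is dihedral or $A_4$, then $|O|\ge|H|/3$, which is impossible. If $H=S_4$, then $|O|=6$ and $\g=A_4$. If $H=A_5$, then $|\g|\le12$ and $|O|\le6$, whereas the short orbits of $H$ have at least $10$ points. In the last two rows, $Q+1$ is the only short orbit size prime to $p$.
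\end{proof}

\noindent{\bf Proof of Theorem \ref{exact}. }Condition (\ref{deg}) is necessary by Theorem \ref{types}. We check first that the listed pairs do not occur.

In item 1 the only type is $(1,\emptyset,0)$. The fixed points are simple and form a coset of $\mu_n$, so $\Aut(f)$ contains a dihedral group by Lemma \ref{simple}.

In item 2 we have $\eps=0$, since $\eps=1$ gives $d\equiv1\pmod p$. The fixed points are simple, and they are $\infty$ and one coset of $\Lambda$. By Lemma \ref{simple}, $\Aut(f)$ contains a conjugate of $B(\Lambda,n_\Lambda)$.

In item 4 with $d=Q^2$, equation (\ref{deg}) reads $Q^2-Q=jN+\sum_{O\in T}|O|+\eps w^*$. Since $N>Q^2-Q$ and $w^*\equiv1\pmod p$, we get $j=\eps=0$. The fixed points are simple and form the two short orbits. By Lemma \ref{simple}, $f$ commutes with $\PGL_2(\F_Q)$.

In the other cases, (\ref{deg}) forces the fixed points to be simple and to form one short orbit, which then determines $f$. In item 3 this orbit is preserved by $S_4$. In the remaining cases $d$ is a power of $p$, and the orbit is unique up to the normalizer of $\g$. The group $\g$ is conjugate to a proper subgroup of $\PGL_2(\F_d)$, because the latter contains $D_{d+1}$ always, $S_4$ for odd $d$, and $A_5$ for $d\equiv\pm1\pmod5$. Hence $f$ is conjugate to $z^d$, which commutes with all of $\PGL_2(\F_d)$.

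Now suppose that $(\g,d)$ is not listed and that $(j,T,\eps)$ solves (\ref{deg}). Take $f$ as in Lemma \ref{mark} and put $H=\Aut(f)$. We show that $H=\g$ when the free marked orbits are well chosen. If $\g=1$, then $H$ fixes $d+1\ge3$ points and we are done.

Let $\g=C_n$. Then $j\ge1$, and we mark the orbit $\mu_n$. If $T\ne\emptyset$, we may assume that $H$ fixes $\infty$. Then $H$ fixes the barycentre $0$ of $\mu_n$, so $H=\g$. If $T=\emptyset$, then $j\ge2$, since item 1 is excluded. We mark a second orbit $b\mu_n$. Any $h\in H$, multiplied by an element of $\g$, fixes $b$. For $n\ge3$, choose $b$ fixed by no non-trivial element of the finite stabilizer of $\mu_n$; then $h\in\g$. For $n=2$, a non-trivial element of $H$ fixing $b$ also fixes $-b$ and exchanges $\pm1$. It is then $z\mapsto b^2/z$ with $b^2=-1$, and it suffices to avoid these values of $b$.

Let $\g=B(\Lambda,1)$. Again $j\ge1$, and we mark the orbit $\Lambda$. Then $H\subseteq B(\Lambda,n_\Lambda)$. Let $z\mapsto\alpha z+\la$ belong to $H$. If a second coset $b+\Lambda$ is marked, then $(\alpha-1)b\in\Lambda$. Since $\Lambda$ is a vector space over $\F_p(\alpha)$, this forces $\alpha=1$. If $\eps=1$, then $\infty$ is a double fixed point, so $f(z)-z$ has a finite value $c\ne0$ at $\infty$. Conjugation multiplies $c$ by $\alpha$, and again $\alpha=1$. If $j=1$ and $\eps=0$, then $d=|\Lambda|$, and $n_\Lambda=1$ because item 2 is excluded.

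From now on $\g$ is neither cyclic nor a $p$-group. If $j\ge1$, Lemma \ref{free} gives the result. So let $j=0$, and assume that $H\ne\g$.

Suppose that $\eps=1$. Both groups are transitive on the wild orbit of $\g$. The stabilizers of one of its points are therefore distinct. Write their orders as $nQ<n'Q'$, where $n\mid n'$ are prime to $p$ and $Q\mid Q'$ are powers of $p$. The multiplicity of this point is $(n-1)Q+2$. By Proposition \ref{local} applied to $H$, it is at least $(n'-1)Q'+2$. This forces $n=n'=1$ and $Q'>Q\ge p$. Since $H$ is not a $p$-group but its wild stabilizers are, Table 1 leaves only a dihedral group with $p=2$, or $\PSL_2(\F_3)$. In both cases $Q'=p$, a contradiction.

Suppose that $\eps=0$. If $\g=B(\Lambda,n)$, the marked orbits are $\{\infty\}$ and $\Lambda$. Then $d=|\Lambda|$ and $H\subseteq B(\Lambda,n_\Lambda)$, which puts us in item 2. Otherwise $\g$ fixes no point, and Lemma \ref{short} applies. If two or more orbits are marked, we get $\g=\PSL_2(\F_Q)$ and $d=Q^2$. If only one is marked, its size $d+1$ is prime to $p$. We get item 3, or else $d\ge3$ is a power of $p$ and $\g$ is a proper subgroup of $\PGL_2(\F_d)$ with a short orbit of size $d+1$. By Table 1, these groups are all in items 3, 4 and 5. Each case contradicts our assumption on $(\g,d)$.\hfill$\Box$\bigskip

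Taking the least solution of (\ref{deg}) that is not excluded, we complete the list of minimal degrees begun in \cite{chmw}.

\begin{corollary}
The least degree $d\ge2$ of a map with automorphism group $\g\ne1$ is as follows.
\begin{enumerate}
\item For $C_n$ it is $n$.
\item For $D_n$ it is $n+1$ if $n=2$, or if $n\ge4$ and $n-1$ is a power of $p$. Otherwise it is $n-1$.
\item For $A_4$ it is $3$ if $p\ge5$. For $S_4$ it is $7$ if $p=5$, and $5$ if $p\ge7$. For $A_5$ it is $21$ if $p=3$, $19$ if $p=11$, and $11$ for the other $p\ge7$.
\item For $B(\Lambda,n)$ with $|\Lambda|=Q>1$ it is $Q$ if $n=n_\Lambda$, and $\max(1,n-1)Q+1$ otherwise.
\item For $\PGL_2(\F_Q)$ it is $Q$. For $\PSL_2(\F_Q)$ with $Q$ odd it is $(Q^3-2Q^2+Q+2)/2$.
\end{enumerate}
\end{corollary}

\section{Counting $\PGL_2(k)$-orbits of $\Rat_d(k)$}
Let $d\ge2$, and let $\dyn(d)$ be the number of orbits of $\PGL_2(k)$ acting on $\Rat_d(k)$ by conjugation. Write $\fix(\ga)$ for the number of $f\in\Rat_d(k)$ that commute with $\ga$. Burnside's lemma gives
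\begin{equation}\label{burn}
\dyn(d)=\frac1{q^3-q}\sum_{\ga\in\PGL_2(k)}\fix(\ga).
\end{equation}

An element $\ga\ne1$ with a single fixed point has order $p$, and there are $q^2-1$ of these. Any other $\ga\ne1$ has two fixed points. We give it the sign $\sg=1$ if they are rational, and $\sg=-1$ if they are conjugate over $k$. There are $q(q+\sg)/2$ pairs of points of sign $\sg$, and the elements fixing both points of a pair form a cyclic group of order $q-\sg$. Hence, for each divisor $m>1$ of $q-\sg$, there are $\varphi(m)q(q+\sg)/2$ elements of sign $\sg$ and order $m$.

For $\sg=\pm1$ define polynomials $R_\sg(j)\in\mathbb Z[q]$ by
$$
\sum_{j\ge0}R_\sg(j)x^j=\frac{1-qx}{(1-\sg x)(1-q^2x)}.
$$
Explicitly,
$$
R_1(j)=\frac{q^{2j+1}+1}{q+1},\qquad R_{-1}(j)=\frac{q^{2j+2}-q^{2j+1}+(-1)^j(q+1)}{q^2+1}.
$$

\begin{lemma}\label{count}
We have $\fix(1)=q^{2d+1}-q^{2d-1}$. If $\ga$ has order $p$, then
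$$
\fix(\ga)=\big[(q-1)q^{2d/p-1}\big]_{p\mid d}+\big[(q-1)q^{2(d-1)/p}\big]_{p\mid d-1}.
$$
If $\ga$ has sign $\sg$ and order $m$, then
$$
\frac{\fix(\ga)}{q-\sg}=\Big[R_\sg\Big(\frac{d+1}m-1\Big)\Big]_{m\mid d+1}+2\Big[\frac{q^{2d/m}-1}{q+1}\Big]_{m\mid d,\ \sg=1}+\Big[R_\sg\Big(\frac{d-1}m\Big)\Big]_{m\mid d-1}.
$$
\end{lemma}

\begin{proof}
Up to scalars, a non-zero pair of binary forms of equal degree over $k$ is uniquely a common factor times a coprime pair. Counted by degree, the pairs have generating function $(q+1)/((1-x)(1-q^2x))$, and the common factors have $1/((1-x)(1-qx))$. The quotient $(q+1)(1-qx)/(1-q^2x)$ gives $\fix(1)$. The same argument shows that, for $j\ge1$, there are $q^{2j}-q^{2j-1}$ coprime pairs consisting of a monic polynomial of degree $j$ and a polynomial of smaller degree.

For $\ga\ne1$ we apply Proposition \ref{bij} to $\g=\langle\ga\rangle$. If $\ga$ has order $p$, then $d=pj+\eps$ with $j\ge1$, and we must count the fractions $A/B$ satisfying (\ref{AB}) with $s=j$. For $\eps=0$, take $B$ monic; there are $q^{2j}-q^{2j-1}$ fractions. For $\eps=1$, take $A$ monic and reduce $B$ modulo $A$; there are $q$ times as many.

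Let $\ga$ have sign $\sg$ and order $m$. The set $S\subset Y$ of branch points consists of two rational points if $\sg=1$, and of two conjugate points if $\sg=-1$. The subset $T\subseteq S$ must be Galois stable, so its size $t$ is not $1$ when $\sg=-1$. We have $d+1=mj+t$ with $j\ge1$. For a given $T$ we must count the maps $\psi$ over $k$, of degree $j+t-1$, whose fixed points in $S$ are exactly those of $T$. Since $j\ge1$, the identity is not among them.

We first count pairs $(F,G)$ of forms of degree $r$, up to scalars, that have no common zero on $S$ and satisfy this condition on $S$. There are $q^{2-t}$ allowed morphisms $S\to Y$ over $k$, and each comes from $(q-1)(q-\sg)$ values of the pair on $S$. For $r\ge1$, restriction of pairs to $S$ is surjective with kernel of dimension $2r-2$. This gives $(q-\sg)q^{2r-t}$ pairs. For $r=0$ there are $q-\sg$, $1$, $0$ pairs when $t=0,1,2$. The three generating functions are therefore
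$$
\frac{q-\sg}{1-q^2x},\qquad\frac{1-qx}{1-q^2x},\qquad\frac{(q-\sg)x}{1-q^2x}.
$$
To remove common factors we divide by the zeta function $(1-\sg x)/(1-qx)$ of $Y\setminus S$. The coefficient of $x^{j+t-1}$ is then $(q-\sg)R_\sg(j-1)$ for $t=0$, and $(q-\sg)R_\sg(j)$ for $t=2$. For $t=1$ it is
$$
R_1(j)-qR_1(j-1)=(q-1)\,\frac{q^{2j}-1}{q+1},
$$
and there are two choices of $T$.
\end{proof}

Substitution in (\ref{burn}) gives the formula.

\begin{theorem}\label{formula}
For every finite field $\F_q$ and every $d\ge2$,
\begin{align*}
\dyn(d)={}&q^{2d-2}+\sum_{1<m\mid d}\varphi(m)\Big[\frac{q^{2d/m}-1}{q+1}\Big]_{m\mid q-1}\\
&+\sum_{\sg=\pm1}\ \sum_{1<m\mid d-1}\frac{\varphi(m)}2\Big[R_\sg\Big(\frac{d-1}m\Big)\Big]_{m\mid q-\sg}\\
&+\sum_{\sg=\pm1}\ \sum_{1<m\mid d+1}\frac{\varphi(m)}2\Big[R_\sg\Big(\frac{d+1}m-1\Big)\Big]_{m\mid q-\sg}\\
&+\big[(q-1)q^{2d/p-2}\big]_{p\mid d}+\big[(q-1)q^{2(d-1)/p-1}\big]_{p\mid d-1}.
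\end{align*}
\end{theorem}

Table 2 lists the cases $d\le6$. Its first row can also be obtained by counting twists, from the isomorphism of the moduli space of quadratic maps with $\mathbb A^2$ \cite{sil} and the description of its automorphism locus in \cite{chmw}.

\begin{table}[ht]
\caption{\small Conjugacy classes of rational maps of degree $d$ over $\F_q$}
\centering\footnotesize\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|l|}\hline
$d$&\multicolumn{1}{c|}{$\dyn(d)$}\\\hline
$2$&$q^2+q-[1]_{p=3}$\\\hline
$3$&$q^4+q^2-q+[q^2-q+1]_{p\ne2}+2[q-1]_{3\mid q-1}+[q-1]_{p=3}$\\\hline
$4$&$q^6+q^3-q+[q-1]_{p\ne2}+2[q-1]_{4\mid q-1}+[1]_{3\mid q-1}-[1]_{3\mid q+1}+[2]_{5\mid q^2-1}$\\\hline
$5$&$q^8+q^4-q^3+[q^4-q^3+q^2-q+1]_{p\ne2}+[2]_{4\mid q-1}+[q^2-q+1]_{3\mid q-1}$\\
&\qquad${}+[q^2-q-1]_{3\mid q+1}+[1]_{p>3}+4[q-1]_{5\mid q-1}+[q-1]_{p=5}$\\\hline
$6$&$q^{10}+q^5-q^4+[q^3-q^2+q-1]_{p\ne2}+2[q^3-q^2+q-1]_{3\mid q-1}+[q^3-q^2]_{p=3}$\\
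&\qquad${}+2[q-1]_{6\mid q-1}+2[q^2-q+1]_{5\mid q-1}+2[q^2-q-1]_{5\mid q+1}$\\
&\qquad${}+[q^2-q]_{p=5}+[3]_{7\mid q^2-1}$\\\hline
\end{tabular}
\end{table}

After the main term, the largest contribution comes from the involutions. Elements of order at least $3$ contribute terms of degree at most $d-2$ in $q$.

\begin{corollary}
For fixed $d$ we have $\dyn(d)=q^{2d-2}+cq^{d-1}+O(q^{d-2})$, where $c=2$ if $d$ and $q$ are both odd, and $c=1$ otherwise.
\end{corollary}

\section{The automorphism locus}
Let $\mathcal A_d\subset\Rat_d(\kb)$ be the set of maps with $\Aut(f)\ne1$. Its analogue in characteristic zero is Zariski closed \cite{msw}. We need two facts from \cite{sil}. First, all points of $\Rat_d$ are stable for the action of $\operatorname{SL}_2$. Hence the action is proper \cite[Cor.~2.5]{git} and has an affine geometric quotient $M_d$. Second, the elementary symmetric functions of the multipliers $f'(x)$ at the $d+1$ fixed points are regular functions on $M_d$.

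\begin{theorem}\label{closed}
The set $\mathcal A_d$ is Zariski closed if and only if $p\nmid d(d-1)$ or $d=p>2$.
\end{theorem}

\begin{proof}
For a prime $\ell\ne p$, the elements of order $\ell$ form a closed subset of $\PGL_2$. By properness, the maps with an automorphism of order $\ell$ form a closed set. By (\ref{deg}) it is empty for $\ell>d+1$, and an automorphism of order $p$ requires $p\mid d(d-1)$. This settles the case $p\nmid d(d-1)$.

Let $d=p>2$. A map of degree $p$ commuting with $z\mapsto z+1$ has $\eta=a\,\dd u/(u-b)$, where $u=z^p-z$. It is therefore conjugate to $z^p+cz$ for some $c$. The morphism $\mathbb A^1\to M_p$ sending $c$ to the class of $z^p+cz$ is finite, because the $p$-th symmetric function of the multipliers pulls back to $c^p$. Its image is thus closed. All these polynomials commute with $z\mapsto-z$, so $\mathcal A_p$ is a finite union of closed sets.

In the remaining cases write $d=pj+\eps$, with $j\ge1$ and $\eps\in\{0,1\}$. Put
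$$
g_c(z)=z+\rho(z^p-cz),\qquad\rho(u)=\frac{u^j}{(u-1)^{j-1+\eps}}.
$$
A count of poles shows that $g_c$ has degree $d$ for all $c$. For $c\ne0$ it commutes with the translations by the roots of $z^p-cz$. Hence $g_0$ lies in the closure of $\mathcal A_d$.

The fixed points of $g_0$ are $0$ and $\infty$. The index at $0$ is the residue of $-\dd z/\rho(z^p)$, which is $0$, so the index at $\infty$ is $1$. Every automorphism of $g_0$ therefore has the form $z\mapsto\alpha z$. If $j+\eps\ge2$, it must also fix the only finite pole $z=1$. Otherwise $d=p=2$ and $g_0=z+z^2$, and again $\alpha=1$. Thus $g_0\notin\mathcal A_d$.
\end{proof}

\end{document}
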